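\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbf{C}}
\def\H{\mathbf{H}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\tr{\operatorname{tr}}

\title{The exceptions to Schwartz's type B conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz conjectured that a complex hyperbolic triangle group of type B
cannot be discrete when the product of its three generators is elliptic.
Three counterexamples are known. We prove that there are no others.
More generally, we find all the discrete $(p,q,r)$ triangle groups with
elliptic product and $\max(p,q,r)\geq 10$. There are seven of them.
The proof does not use a computer.
\end{abstract}

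\section{Introduction}

Let $2\leq p\leq q\leq r\leq\infty$. Consider a triangle of complex lines
in the complex hyperbolic plane $\C\H^2$, with angles $\pi/p,\pi/q,\pi/r$.
Let $I_1,I_2,I_3$ be the order $2$ complex reflections in the sides opposite
these angles. The subgroup $\Gamma\subset PU(2,1)$ they generate is a
{\it complex hyperbolic $(p,q,r)$ triangle group\/}. Section \ref{sec2} has
the precise definition. For $p\geq3$, the groups with given angles form a
$1$--parameter family which starts at a Fuchsian group.

Put
\[
W_A=I_1I_3I_2I_3;\qquad W_B=I_1I_2I_3 .
\]
The triple $(p,q,r)$ has {\it type A\/} if $W_A$ turns elliptic before $W_B$
does along the family, and {\it type B\/} otherwise. Grossi \cite{Gr} proved
that the type is A for $p<10$ and B for $p>13$. In his 2002 ICM address,
Schwartz \cite[Conjecture 5.3]{S1} predicted that a type B family has no
sporadic discrete members. Following \cite{LP}, we state the prediction this way.

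\medskip\noindent
{\bf Type B Conjecture}\quad
{\it If $(p,q,r)$ has type B and $W_B$ is elliptic, then $\Gamma$ is not discrete.}
\medskip

Schwartz \cite{S0} proved this for the ideal triangle groups of Goldman and
Parker \cite{GP}. Other triangles with an ideal vertex were studied by
Pratoussevitch \cite{Pr2} and Sun \cite{Su}. Parker \cite{P} solved the
equilateral case $p=q=r$, and his list contains three counterexamples, with
$p=12,14,18$. Recently Liao and Parker \cite{LP} treated the type B groups in
which $W_A$ is elliptic as well, the mirrors of $I_1$ and $I_3I_2I_3$ meeting at an
angle $\pi/n$ with $n\geq r$. Among these, they showed, only Parker's groups with
$p=12,18$ are discrete. For general finite $p,q,r$ this leaves open all the
parameters at which $W_A$ is not elliptic.

We determine all the counterexamples. We need no hypothesis on $W_A$, and we also
cover all but finitely many triples of type A. To state the result, suppose that
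$W_B$ is elliptic. After an anti-holomorphic conjugation, if necessary, the natural lift
of $W_B$ has eigenvalues $e^{2\pi i\psi_1},e^{2\pi i\psi_2},e^{2\pi i\psi_3}$ with
\begin{equation}\label{normal}
0<\psi_1\leq\psi_2\leq\psi_3;\qquad \psi_1+\psi_2+\psi_3=1/2 .
\end{equation}
The triple $(p,q,r)$ and the vector $\psi$ determine $\Gamma$ up to isometry.

\begin{theorem}\label{main}
Let $\Gamma$ be a complex hyperbolic $(p,q,r)$ triangle group with
$10\leq r\leq\infty$ and $W_B$ elliptic. Then $\Gamma$ is discrete if and only if
it appears in the following table.
\[
\begin{array}{c|c}
(p,q,r)&\psi\\ \hline
(5,5,10)&(1,3,11)/30\\
(7,7,14)&(2,3,16)/42\\
(9,18,18)&(2,3,4)/18\\
(10,10,10)&(1,1,3)/10\\
(12,12,12)&(1,1,4)/12\\
(14,14,14)&(4,7,10)/42\\
(18,18,18)&(1,1,7)/18
\end{array}
\]
\end{theorem}

\begin{corollary}\label{typeB}
The Type B Conjecture has exactly three exceptions, the last three groups in the table.
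\end{corollary}

The four equilateral groups are in \cite{P}. The first two groups are Thompson's
lattices $(3,3,5;5)$ and $(3,3,4;7)$ from \cite{T}, with other generators.
We make no claim that any individual group is new. The new statement is that the
list is complete.

Our use of the eigenvectors of $W_B$ follows Schwartz's second proof of the Goldman--Parker Conjecture
\cite{S2}. There $W_B$ is loxodromic. Schwartz pairs each point with the
eigenvectors of $W_B$ to get an {\it elevation map\/} onto a surface, adapted to
the centralizer of $W_B$. He then reads the relative position of the mirrors from
their planar images. We define an analogous map when $W_B$ is elliptic. In our picture the
three mirrors land on one straight line, at positions which record
$\cos(2\pi/p)$, $\cos(2\pi/q)$ and $\cos(2\pi/r)$. They also land in one region of
the plane. This forces $1/p,1/q,1/r$ to interlace with $\psi$ in one of two patterns.

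Schwartz uses his picture to prove discreteness. We use ours to obstruct it.
If $\Gamma$ is discrete then $\psi$ is rational, and every Galois conjugate of the
picture must interlace too. We test only a few conjugates, mostly ones which fix an
angle of the triangle. In this way we never have to solve the trace equation, which
is a very long vanishing sum of roots of unity.

Three other ingredients are borrowed. Galois conjugation of the trace of $W_B$ was
used in \cite{S0} and \cite{Pr2}. The link between interlacing and the signature
of a Hermitian form is familiar from Beukers and Heckman \cite{BH}. The use of
Knapp's theorem on an invariant complex line is as in \cite{P}.

Two things are not done here. We do not treat the finitely many triples with
$r\leq9$, all of which have type A. Also, we say nothing about parameters where
$W_B$ is not elliptic. Schwartz's own wording of the conjecture covers these too,
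including those far from the Fuchsian group at which only $W_A$ is elliptic.

The main line of the argument occupies three sections:
\begin{itemize}
\item Section \ref{sec2}: formulas and quoted results;
\item Section \ref{sec3}: the elevation map and its consequences;
\item Section \ref{sec4}: the proof, given three technical lemmas.
\end{itemize}
Sections \ref{sec5}--\ref{sec7} prove the technical lemmas.

\section{Background}\label{sec2}

\subsection{Complex hyperbolic geometry}

See \cite{G} for this material. We write $\C^{2,1}$ for $\C^3$ with a Hermitian
form $\langle\,,\rangle$ of signature $(2,1)$, linear in the first variable. The
negative lines make up $\C\H^2$. A {\it unit vector\/} is a vector $n$ with
$\langle n,n\rangle=1$. It defines the reflection
\[
s_n(v)=v-2\langle v,n\rangle n .
\]
The fixed set of $s_n$ in $\C\H^2$ is the {\it mirror\/}, the complex line given by
$n^\perp$. An isometry is {\it elliptic\/} if it has a fixed point in $\C\H^2$.
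Its lifts to $U(2,1)$ are then diagonalizable, with eigenvalues of modulus $1$.
An elliptic element of a discrete group has finite order.

\subsection{Frames}

\subsubsection{Basic definitions}

Galois conjugation changes signatures, so we allow any Hermitian form.
A {\it frame\/} is a Hermitian form on $\C^3$ together with a basis of unit vectors
$n_1,n_2,n_3$ such that
\[
|\langle n_i,n_j\rangle|=\cos\pi\theta_k;\qquad
\theta_k\in[0,1/2];\qquad \{i,j,k\}=\{1,2,3\}.
\]
We set
\[
s_j=s_{n_j};\quad g=s_1s_2s_3;\quad t=\tr g;\quad
x_j=2\cos2\pi\theta_j;\quad a_{ij}=2\langle n_i,n_j\rangle .
\]
Thus $|a_{ij}|^2=x_k+2$.

A $(p,q,r)$ triangle group is the image in $PU(2,1)$ of
$\langle s_1,s_2,s_3\rangle$, for a frame of signature $(2,1)$ with
$\theta=(1/p,1/q,1/r)$. Here $1/\infty=0$. The natural lift of $W_B$ is $g$.

\subsubsection{Trace formulas}

The following formulas are standard. Compare \cite{Pr1}.

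\begin{lemma}\label{formulas}
In any frame, $s_is_j$ has characteristic polynomial
$(\lambda-1)(\lambda^2-x_k\lambda+1)$, and
\begin{gather}
\det(\lambda-g)=\lambda^3-t\lambda^2-\overline t\lambda+1;\label{char}\\
\det(a_{ij})=2-t-\overline t=\det(1-g);\label{det}\\
|x_1+x_2+x_3+3-t|^2=(x_1+2)(x_2+2)(x_3+2).\label{trace}
\end{gather}
Conversely, every solution of Equation \ref{trace} with $x_j\in[-2,2]$ comes from
a frame, which is unique up to isometry and the phases of the $n_j$.
\end{lemma}

\begin{proof}
Multiplying out the reflections gives $\tr(s_is_j)=1+x_k$ and
\begin{equation}\label{triple}
t=x_1+x_2+x_3+3-T;\qquad T=a_{13}a_{32}a_{21}.
\end{equ	ion}
Now $\det g=-1$ and $\tr g^{-1}=\tr(s_3s_2s_1)=\overline t$, which gives
Equation \ref{char}. We have $\det(a_{ij})=8-2\sum(x_j+2)+T+\overline T$, which gives
Equation \ref{det}. Computing $|T|^2$ gives Equation \ref{trace}. For the converse,
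define $T$ by Equation \ref{triple}. The numbers $|a_{ij}|$ and $T$ determine the
matrix $(a_{ij})$ up to the phases of the $n_j$.
\end{proof}

\subsubsection{The signature}

Suppose that the eigenvalues of $g$ are $\eta_i=e^{2\pi i\psi_i}$ with
$\psi_i\in(0,1)$. Since $\det g=-1$, the sum $\Sigma=\psi_1+\psi_2+\psi_3$ is one of
$1/2$, $3/2$, $5/2$.

\begin{lemma}\label{signature}
The form is positive definite if $\Sigma=3/2$. Otherwise it has signature $(2,1)$,
and $t+\overline t>2$.
\end{lemma}

\begin{proof}
By Equation \ref{det},
\[
\det(a_{ij})=\prod(1-\eta_i)=8i\,e^{i\pi\Sigma}\prod\sin\pi\psi_i .
\]
This is positive for $\Sigma=3/2$ and negative otherwise. The form is positive
semidefinite on the span of $n_1$ and $n_2$, so its signature is $(3,0)$ or $(2,1)$.
\end{proof}

In a triangle group the form is nondegenerate, so $1$ is not an eigenvalue of $g$.
Complex conjugation exchanges the cases $\Sigma=1/2$ and $\Sigma=5/2$.
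This justifies the normalization in Equation \ref{normal}.

\subsection{Two quoted results}

The first is the right-angled case of Knapp's classification of Fuchsian groups
with two elliptic generators.

\begin{theorem}[Knapp \cite{K}]\label{knapp}
Let a hyperbolic triangle have angles $\pi/2$, $\pi/m$, $\pi\gamma$, with $m$ an
integer and $\gamma>0$. Suppose that the rotations about the vertices, through twice
these angles, generate a discrete group. Then either $\gamma=1/n$ for an integer
$n\geq3$, or $m$ is odd and $\gamma=2/m$.
\end{theorem}

The second is the part of Parker's classification which has $p\geq10$.

\begin{theorem}[Parker \cite{P}]\label{parker}
Let $10\leq p<\infty$. A discrete $(p,p,p)$ triangle group with $W_B$ elliptic is
one of the four equilateral groups in the table.
\end{theorem}

\section{The elevation map}\label{sec3}

\subsection{Basic definitions}

Say that a frame is {\it regular\/} if the eigenvalues $\eta_1,\eta_2,\eta_3$ of $g$
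are distinct, of modulus $1$, and different from $\pm1$. The form is then
nondegenerate. The eigenvectors $e_1,e_2,e_3$ are orthogonal, and hence none is null.
We define the {\it elevation map\/} $h=(h_1,h_2,h_3)$ on non-null vectors by
\[
h_i(v)=\frac{|\langle v,e_i\rangle|^2}{\langle e_i,e_i\rangle\langle v,v\rangle}.
\]
It takes values in the plane $h_1+h_2+h_3=1$ and is constant on the orbits of the
centralizer of $g$. The three lines $h_i=0$ cut this plane into regions.
All the unit vectors land in the same closed region, because
\begin{equation}\label{region}
\langle e_i,e_i\rangle\,h_i(v)\geq0\qquad\text{when }\langle v,v\rangle=1 .
\end{equation}

\subsection{Images of mirrors}

Consider the unit vectors $w_1=n_1$, $w_2=s_3n_2$, $w_3=n_3$. The products $gs_{w_j}$
are $s_1(s_2s_3)s_1$, $s_1s_3$ and $s_1s_2$. Therefore
\begin{equation}\label{drop}
\det(\lambda-gs_{w_j})=(\lambda-1)(\lambda^2-x_j\lambda+1).
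\end{equation}
Let $c_i=\eta_i+\overline\eta_i$. The next result puts the three points $h(w_j)$ on a line.

\begin{lemma}[Line Lemma]\label{line}
In a regular frame, $h_i(w_j)=\kappa_i(c_i-x_j)$, where
\[
\kappa_i=\frac{\eta_i-1}{2\prod_{k\neq i}(\eta_i-\eta_k)}
=\frac{\sin\pi\psi_i}{4i\,e^{i\pi\Sigma}\prod_{k\neq i}\sin\pi(\psi_i-\psi_k)} .
\]
\end{lemma}

\begin{proof}
The map $gs_{w_j}$ is a rank one perturbation of $g$. Hence
\[
\det(\lambda-gs_{w_j})=\det(\lambda-g)
\Bigl(1+2\sum_i\frac{\eta_i\,h_i(w_j)}{\lambda-\eta_i}\Bigr).
\]
Let $\lambda\to\eta_i$ and use Equation \ref{drop}. The result is
\[
(\eta_i-1)\,\eta_i\,(c_i-x_j)=2\eta_i\,h_i(w_j)\prod_{k\neq i}(\eta_i-\eta_k).\qedhere
\]
\end{proof}

\subsection{Interlacing}

From now on we view $\psi$ as a point of $(\R/\Z)^3$. Let $\|y\|$ be the distance
from $y$ to $\Z$. We call this the {\it norm\/} of $y$. Let $u_1<u_2<u_3$ be the
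norms of the three coordinates of $\psi$. They are distinct, because
$\eta_i\eta_j=1$ would make the third eigenvalue $-1$. Let $\Delta$ be the set of
points whose coordinates have positive representatives with sum $1/2$.

\begin{lemma}[Interlacing Lemma]\label{interlace}
A regular frame has exactly one of these two patterns.
\begin{itemize}
\item {\rm Low:} $\psi\in\pm\Delta$, and $\theta_j\leq u_1$ for $j=1,2,3$.
\item {\rm High:} $u_2\leq\theta_j\leq u_3$ for $j=1,2,3$.
\end{itemize}
\end{lemma}

\begin{proof}
Conjugating if necessary, we take $0<\psi_1<\psi_2<\psi_3<1$ and $\Sigma\leq3/2$.
We combine the Line Lemma with Equation \ref{region}.

If $\Sigma=3/2$, the $\kappa_i$ have signs $(+,-,+)$ and all the $e_i$ are positive.
So $c_2\leq x_j\leq\min(c_1,c_3)$ for each $j$. This is the high pattern.

If $\Sigma=1/2$, the $\kappa_i$ have signs $(-,+,-)$, we have $c_1>c_2>c_3$, and
exactly one $e_i$ is negative. If $e_1$ is positive then $x_j\geq c_1$ for each $j$.
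This is the low pattern. If $e_1$ is negative then $c_3\leq x_j\leq c_2$ for each $j$.
This is the high pattern.
\end{proof}

Note that the low pattern forces $u_1<1/6$ and $u_2<1/4$.

\subsection{Galois conjugates}

\begin{lemma}\label{distinct}
Let $\Gamma$ be a triangle group with $W_B$ elliptic. Then its frame is regular,
unless $p=q=r<\infty$.
\end{lemma}

\begin{proof}
Equation \ref{normal} excludes the eigenvalues $\pm1$. Suppose that $\eta$ is a
repeated eigenvalue. Its eigenspace has dimension at least $2$, so it meets each
$w_j^\perp$ nontrivially. Hence $\eta$ is an eigenvalue of $gs_{w_j}$. By Equation
\ref{drop}, $x_j=\eta+\overline\eta<2$ for $j=1,2,3$.
\end{proof}

For the rest of this section, $\Gamma$ is a triangle group with $r\geq10$, a regular
frame, and rational $\psi$. We normalize as in Equation \ref{normal}.

A {\it unit\/} is an integer $k$ prime to the denominators of the $\psi_i$ and
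$\theta_j$. Raising roots of unity to the power $k$ is a field automorphism which
commutes with complex conjugation. It therefore preserves Equation \ref{trace}.
By Lemma \ref{formulas}, we get a new regular frame, with data $k\psi$ and
$\|k\theta_j\|$. So the Interlacing Lemma applies to every $k\psi$. We call $k\psi$
{\it low\/} or {\it high\/} according to its pattern. An invertible class modulo any
integer contains a unit, and we use this without comment.

\subsection{Strings}\label{strings}

Fix $m\in\{p,r\}$. We assume two things:
\begin{itemize}
\item $\psi_i\neq1/m$ for $i=1,2,3$;
\item $m\geq10$, or $\psi$ is low.
\end{itemize}
If $\psi$ is low then $1/p\leq\psi_1<1/6$. So $m\geq7$ in all cases. Let
$m^*=\operatorname{lcm}(2,m)$, with $\infty^*=2$. Call a number {\it small\/} if its
norm is less than $1/m$.

Let $k\equiv1\pmod{m^*}$ be a unit. It fixes $1/m$, so no coordinate of $k\psi$ has
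norm exactly $1/m$. The Interlacing Lemma now reads:
\begin{itemize}
\item If $k\psi$ is low, it lies in $\pm\Delta$ and all its coordinates have norm
between $1/m$ and $1/2-2/m$, strictly.
\item If $k\psi$ is high, exactly two of its coordinates are small.
\end{itemize}
In both cases,
\begin{equation}\label{quarter}
\text{at most one coordinate of $k\psi$ has norm $\geq1/4$.}
\end{equation}

Let $L$ be a multiple of $m^*$ with $L\psi\in\Z^3$. Let $\ell$ be a prime dividing
$L/m^*$. Consider the integers $k=1+jL/\ell$, for $j\in\Z/\ell$. They are all
congruent to $1$ mod $m^*$, and
\[
k\psi=\psi+\frac{j}{\ell}\,V;\qquad V=L\psi .
\]
If $\ell^2\mid L$, all these $k$ are prime to $L$. Otherwise $\ell$ is odd and exactly
one $k$ is divisible by $\ell$. We call the corresponding $k\psi$ the {\it hole\/}.
Its denominators are prime to $\ell$. The points $k\psi$ other than the hole form the
{\it $\ell$--string\/}.

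A fraction with denominator dividing $L$ is either fixed by all these $k$, or runs
through the vertices of a regular $\ell$--gon in $\R/\Z$. In the second case we say
that it {\it moves\/}. Since $V_1+V_2+V_3=L/2\equiv0\pmod\ell$, the number of moving
coordinates of $\psi$ is $0$, $2$ or $3$.

\medskip\noindent
{\bf Arc Principle}\quad
Along a string, a moving fraction cannot stay in an open arc of length $1/3$.
If it stays in an open arc of length $1/2$, then $\ell=3$ and there is a hole.
Indeed, it visits at least $\ell-1$ vertices of its polygon, and both vertices when $\ell=2$.

\begin{lemma}[String Lemma]\label{string}
Suppose that all three coordinates move. Then $\ell=3$, the hole is
$\psi+(1,1,1)/3$, and both points of the string are low.
\end{lemma}

\begin{proof}
The prime $\ell$ is odd, since $V_1+V_2+V_3\equiv0\pmod\ell$. Let
$C(y)=\sum2\cos2\pi y_i$. Then $C>2$ at low points, by Lemma \ref{signature}. At high
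points $C>4\cos(2\pi/7)-2>0$. The sum of $C(k\psi)$ over all $\ell$ values of $j$ is
$0$. So there is a hole, and the sum over the string is at most $6$. Hence the string
has at most two low points.

Each coordinate is small at most $\lceil2\ell/m\rceil$ times, and each high point has
two small coordinates. Therefore
\[
\ell-1\leq2+\tfrac32\lceil2\ell/m\rceil .
\]
This fails for $\ell\geq7$, since $m\geq7$. It also fails for $\ell=5$ and $m\geq10$.

Suppose that $\ell=5$ and $m\leq9$. Then $\psi$ is low. Among three nonzero residues
mod $5$ with sum zero, two are equal. So two coordinates keep a constant difference
$\delta$ along the string, and $|\delta|<1/2-3/m\leq1/6$. Consider their midpoint,
which also moves. At a low point it has norm less than $1/4$. At a high point one of
the two coordinates is small, so the midpoint has norm less than $1/7+1/12<1/4$.
This contradicts the Arc Principle.

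Thus $\ell=3$, and the second point of the string is $\psi\pm(1,1,1)/3$. We have
$0<\psi_1<\psi_2<1/4$, so statement \ref{quarter} excludes the plus sign. Let
$\psi'=\psi-(1,1,1)/3$. Its first coordinate has norm greater than $1/6$. If $\psi'$
were high, then $\psi_2,\psi_3>1/3-1/m>1/m$ and $\psi_1<2/m-1/6<1/m$. Then $\psi$ would
have exactly one small coordinate, which is impossible. So $\psi'$ is low.
Its first coordinate shows that $\psi'\in-\Delta$. Hence $\psi_3<1/3-1/m<1/2-2/m$.
This means that $\psi_1$ and $\psi_2$ are not both small, so $\psi$ is low.
\end{proof}

\section{The proof}\label{sec4}

\subsection{Main argument}

In the following three lemmas, $\Gamma$ is a triangle group with $r\geq10$, a regular
frame, and rational $\psi$, normalized as in Equation \ref{normal}. The first two
lemmas say that one of the points $h(w_j)$ lies on the boundary of its region.
They do not assume discreteness.

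\begin{lemma}[Technical Lemma I]
If $\psi$ is high, then $\psi_2=1/r$.
\end{lemma}

\begin{lemma}[Technical Lemma II]
If $\psi$ is low, then $r<\infty$, and either $p=r$ or $\psi_1=1/p$.
\end{lemma}

\begin{lemma}[Technical Lemma III]
Suppose that $\Gamma$ is discrete and $p<r<\infty$. Suppose also that either
$\psi$ is high and $\psi_2=1/r$, or $\psi$ is low and $\psi_1=1/p$. Then $\Gamma$ is
one of the first three groups in the table.
\end{lemma}

Now let $\Gamma$ be discrete, with $r\geq10$ and $W_B$ elliptic. If $p=q=r<\infty$
we quote Theorem \ref{parker}. Otherwise the frame is regular, by Lemma
\ref{distinct}. Since $W_B$ has finite order and $\det g=-1$, the vector $\psi$ is
rational. Technical Lemmas I and II show that $r<\infty$ and that Technical Lemma III
applies. So $\Gamma$ is in the table.

It remains to show that the seven groups exist and are discrete.

\subsection{A model with an invariant line}\label{model}

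Let $3\leq m<\infty$ and $\zeta=e^{2\pi i/m}$. Take two mirrors meeting at an angle
$\pi/m$, and let $R$ be the product of their reflections. Choose an orthogonal basis
$v,e_+,e_-$ with
\[
\langle v,v\rangle=-1;\qquad\langle e_\pm,e_\pm\rangle=1;\qquad
Rv=v;\qquad Re_\pm=\zeta^{\pm1}e_\pm .
\]
Each of the two reflections inverts $R$, and so exchanges the lines $\C e_\pm$.
Hence its unit vector $n'$ satisfies $|\langle n',e_\pm\rangle|^2=1/2$.

As third unit vector we take
\[
n=\alpha v+\beta e_-;\qquad|\beta|^2=1+|\alpha|^2;\qquad\alpha\neq0,
\]
and we put $Y=1+2|\alpha|^2>1$. Then $4|\langle n,n'\rangle|^2=1+Y$. So the two
remaining angles of the triangle are equal. They equal $\pi/m'$ exactly when
\begin{equation}\label{Y1}
Y=1+2\cos(2\pi/m').
\end{equation}

The maps $s_n$ and $R$ preserve $e_+^\perp$, and $s_nRe_+=\zeta e_+$. On $e_+^\perp$,
the trace of $s_nR$ is
\[
1+\overline\zeta-2\langle Rn,n\rangle=Y(1-\overline\zeta).
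\]
Therefore $s_nR$ is elliptic on this complex line, with rotation angle
$\pm2\pi\gamma$ for some $\gamma\in(0,1/2)$, exactly when
\begin{equation}\label{Y2}
Y\sin(\pi/m)=\cos\pi\gamma .
\end{equation}
In this case $\psi$ consists of $1/m$ and of two numbers with sum $1/2-1/m$ and
difference $\gamma$.

Give the complex line curvature $-1$. On it, $s_n$ is a half turn and $R$ is a
rotation through $\pm2\pi/m$. Their centers are at a distance $D$ with
$\cosh D=2|\beta|^2-1=Y$. By Equation \ref{Y2} and hyperbolic trigonometry, the two
maps generate the rotation group of a triangle with angles $\pi/2$, $\pi/m$, $\pi\gamma$.

\subsection{Existence}

Equations \ref{Y1} and \ref{Y2} hold for the following values of $(m,m',\gamma)$:
\[
(10,5,\tfrac13);\qquad(14,7,\tfrac13);\qquad(9,18,\tfrac1{18});\qquad
(m,m,\tfrac12-\tfrac3m).
\]
The corresponding identities are $\sin\frac{3\pi}{10}-\sin\frac\pi{10}=\frac12$, and
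$\cos\frac\pi7-\cos\frac{2\pi}7+\cos\frac{3\pi}7=\frac12$, and
$\sin\frac\pi9+\sin\frac{2\pi}9=\cos\frac\pi{18}$, and the triple angle formula.
Taking $m=10,12,18$ in the last family, we get six rows of the table.

For $(14,14,14)$, put $x=2\cos(\pi/7)$. The given $\psi$ has $t=e^{i\pi/3}(1+x)$.
Equation \ref{trace} becomes $7(1+x)^2=(2+x)^3$, that is, $x^3-x^2-2x+1=0$.
This is true. Lemmas \ref{formulas} and \ref{signature} produce the group.

\subsection{Discreteness}

Let $N$ be the denominator of $\psi$ in the table. Here are the numerators of $k\psi$
mod $N$, for the units $k$ with $1<k<N/2$.
\[
\begin{array}{c|l|l}
\psi&k\equiv\pm1\pmod r&\text{other }k\\ \hline
(1,3,11)/30&(11,3,1)&(7,21,17),\ (13,9,23)\\
(2,3,16)/42&(26,39,40)&(10,15,38),\ (22,33,8),\ (34,9,20),\ (38,15,10)\\
(2,3,4)/18&&(10,15,2),\ (14,3,10)\\
(1,1,3)/10&&(3,3,9)\\
(1,1,4)/12&&(5,5,8)\\
(4,7,10)/42&(10,7,4)&(20,35,8),\ (2,35,26),\ (26,35,2),\ (34,7,22)\\
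(1,1,7)/18&&(5,5,17),\ (7,7,13)
\end{array}
\]
Let $F=\Q(\cos(2\pi/r))$. In each row $p$ and $q$ divide $r$, so $x_1,x_2,x_3\in F$.
Each entry of the middle column is a permutation of $\pm\psi$. Hence
$t+\overline t$ and $t\overline t$ lie in $F$, and $E=F(t)$ is a totally imaginary
quadratic extension of $F$. Each entry of the last column has $\Sigma=3/2$. By Lemma
\ref{signature}, every nontrivial embedding of $F$ turns our frame into a positive
definite frame.

The numbers $x_j$, $T$, $\overline T$ lie in the ring of integers $\mathcal O$ of $E$.
Hence so does the product of the $a_{ij}$ around any closed path of indices. Let
$\Lambda$ be the $\mathcal O$--span of $n_1$ and all the vectors
\[
a_{1i_1}a_{i_1i_2}\cdots a_{i_{l-1}i_l}\,n_{i_l}.
\]
Since $s_jn_i=n_i-a_{ij}n_j$, the reflections preserve $\Lambda$. The paths with no
repeated index already generate $\Lambda$. Thus $\Lambda$ is an $\mathcal O$--lattice
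in the $E$--vector space with basis $n_1$, $a_{12}n_2$, $a_{13}n_3$.

The Gram matrix of this basis has entries in $E$. Its conjugates are the
corresponding Gram matrices of the conjugate frames. So $\langle s_1,s_2,s_3\rangle$
embeds discretely in $U(2,1)\times U(3)^{[F:\Q]-1}$. The extra factors and the center
are compact, so $\Gamma$ is discrete. This proves Theorem \ref{main}.

\subsection{The types}

By \cite{Gr}, a type B triple has $p\geq10$. So Theorem \ref{main} applies, and only
the last four rows are candidates. The triples $(14,14,14)$ and $(18,18,18)$ have type
B by \cite{Gr}, and $(12,12,12)$ has type B by \cite{LP}.

The triple $(10,10,10)$ has type A. To see this, use Equation \ref{triple} to compute
\[
4|\langle n_1,s_3n_2\rangle|^2=x_1x_2-x_3+t+\overline t=1+t+\overline t .
\]
So $W_A$ is elliptic exactly when $t+\overline t<3$. Suppose that $t+\overline t\geq3$
and $W_B$ is not loxodromic. The eigenvalues of $g$ have modulus $1$ and product
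$-1$, which forces $t=3e^{\pm i\pi/3}$. This value does not satisfy Equation
\ref{trace}. Hence $W_A$ turns elliptic first. This proves Corollary \ref{typeB}.

\section{Technical Lemma I}\label{sec5}

Suppose that $\psi$ is high and $\psi_2\neq1/r$. Then $r$ is finite and
\[
0<\psi_1<\psi_2<1/r\leq1/10 .
\]
Let $\sigma=\psi_1+\psi_2$, so that $\psi_3=1/2-\sigma$. We use subsection
\ref{strings} with $m=r$. We take $L$ to be the least multiple of $r^*$ with
$L\psi\in\Z^3$.

\subsection{The possible strings}

Let $\ell$ be a prime dividing $L/r^*$. Some coordinate moves, by the minimality of
$L$. Since $\psi$ is high, the String Lemma shows that exactly two coordinates move.

\begin{lemma}\label{highstring}
The fixed coordinate is $\psi_1$ or $\psi_2$. Call it $\alpha$, and call the other of
these two $\beta$. One of the following holds.
\begin{enumerate}
\item $\ell=2$ and $\sigma<1/r$.
\item $\ell=3$, there is a hole, and $\sigma>1/6-1/r$. The second point of the string
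has $\beta+1/3$ in place of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi_3$ is fixed. Since $\psi_3>1/2-2/r$, every point of the string is
high, with its first two coordinates small. This contradicts the Arc Principle.

So the fixed coordinate $\alpha$ is small, and again every point is high. This means
that $\beta$, as it moves, stays within $1/r$ of $0$ or of $1/2-\alpha$. These are two
open arcs of length at most $1/5$. Together they contain at most
$2\lceil\ell/5\rceil$ vertices of a regular $\ell$--gon. For $\ell\geq5$ this is less
than $\ell-1$.

If $\ell=2$ then $\beta+1/2$ lies in the second arc, so $\sigma<1/r$. If $\ell=3$ then
there is a hole, and one of $\beta\pm1/3$ lies in the second arc. The distance from
$\beta-1/3$ to $1/2-\alpha$ is $1/6+\sigma>1/r$. So the sign is plus, and
$|\sigma-1/6|<1/r$.
\end{proof}

\subsection{Bounding the denominator}

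A hole for $\ell=3$ requires $9\nmid L$. So $L/r^*=2^e3^f$ with $f\leq1$.

\begin{lemma}
$L/r^*$ is $2$ or $3$.
\end{lemma}

\begin{proof}
If $L=r^*$ then $\psi_2\geq2/L\geq1/r$, which is false.

Suppose that $e\geq2$. Then $k=1+L/4$ is prime to $L$ and congruent to $1$ mod $r^*$.
Take $\alpha$ and $\beta$ as in the $2$--string. Multiplication by $k$ shifts each of
$\beta$ and $\psi_3$ by $\pm1/4$, and shifts $\alpha$ by $0$ or $1/2$. Since
$\sigma<1/r$, the first two images have norm greater than $1/4-1/r>1/r$. So $k\psi$ is
not high. The image of $\alpha$ has norm less than $1/r$ or greater than $1/2-1/r$.
So $k\psi$ is not low. This is a contradiction.

Suppose that $e=f=1$. Let $k$ be the product of the nontrivial multipliers of the
$2$--string and the $3$--string. Then $k\psi$ is obtained from $\psi$ by applying both
shifts. If the two strings fix different coordinates, then one of $\psi_1,\psi_2$ is
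shifted by $1/2$ and the other by $1/3$. This contradicts statement \ref{quarter}.

So both strings fix the same $\alpha$, and $r^*\alpha\in\Z$. Hence $\alpha=1/(2r)$, and
then $\beta<1/(2r)$ because $\sigma<1/r$. The point $k\psi$ has the small coordinate
$\alpha$, so it is high. Its other two coordinates are $\beta-1/6$ and $-1/3-\sigma$.
Neither is small, since $1/6-1/(2r)>1/r$. This is a contradiction.
\end{proof}

\subsection{The remaining cases}

Both patterns of the Interlacing Lemma require $\|k/r\|\leq u_3$ at $k\psi$.
We finish by finding a unit $k$ which violates this.

Suppose that $L=2r^*$. Then $3/L\leq\sigma<1/r$. So $r$ is odd, $L=4r$, and
\[
\psi=(1,\,2,\,2r-3)/(4r).
\]
Let $k$ be whichever of $(r\pm1)/2$ is odd. Then $k$ is prime to $L$, and
$k\psi=(y,2y,1/2-3y)$ with $y=1/8\pm1/(8r)$. Hence
\[
u_3\leq\frac14+\frac1{4r}<\frac12-\frac1{2r}=\|k/r\| .
\]

Suppose that $L=3r^*$. Then $3\nmid r$ and $r^*\alpha\in\Z$. So $r$ is odd,
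$\alpha=1/(2r)$, and $\beta=j/(6r)$ with $j\leq5$ and $j\neq3$. The inequality
$\sigma>1/6-1/r$ says that $j>r-9$. The only solutions are
\[
(r,j)=(11,4),\quad(11,5),\quad(13,5).
\]
Take $k=5$. Then $5\psi_1$ and $5\psi_2$ are less than $5/r=\|k/r\|$. The norm of
$5\psi_3$ is $2/66$, $7/66$ or $1/78$ respectively, which is also less than $5/r$.
This completes the proof.

\section{Technical Lemma II}\label{sec6}

Suppose that $\psi$ is low, so that $1/r\leq1/p\leq\psi_1<1/6$. Now we take $L$ to be
the least common denominator of all the $\psi_i$ and all the $\theta_j$. It is even,
because $\psi_1+\psi_2+\psi_3=1/2$.

\subsection{The possible strings}

\begin{lemma}\label{lowstring}
Let $m\in\{p,r\}$ satisfy $1/m<\psi_1$. Then $m^*\theta_j\in\Z$ for $j=1,2,3$.
Either $L=m^*$, or $L=3m^*$ and $3\nmid m^*$. In the second case at least two
coordinates move along the $3$--string, and $m>18$ if only two do.
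\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $L/m^*$. We claim that every point of the
$\ell$--string is low. This is clear if no coordinate moves, and the String Lemma
covers the case where three move.

Suppose that exactly two move. Their sum is constant and lies in $(2/m,1/2)$, so they
are never both small. The fixed coordinate is not small either. Hence every point is
low. The fixed coordinate shows that every point lies in $\Delta$, rather than in
$-\Delta$. So each moving coordinate stays in $(1/m,1/2-2/m)$. By the Arc Principle,
$\ell=3$, there is a hole, and $1/2-3/m>1/3$. In particular $m>18$.

The claim is proved. It gives $\|k\theta_j\|<1/6$ all along the string. By the Arc
Principle, no $\theta_j$ moves. By the minimality of $L$, some coordinate of $\psi$
must move. The previous paragraph and the String Lemma then show that $\ell=3$ and
$9\nmid L$. So $L/m^*$ is $1$ or $3$. If it is $3$, the $\theta_j$ have denominators
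dividing $L/3=m^*$, because they do not move.
\end{proof}

If $r=\infty$, we take $m=r$ and get $L\mid6$. This contradicts $0<\psi_1<1/6$.
So $r$ is finite.

For the rest of the section we suppose that $p<r$ and $1/p<\psi_1$, and we look for a
contradiction. Lemma \ref{lowstring} with $m=p$ gives $r\mid p^*$. Hence $p$ is odd,
$p\geq7$, $r=2p$, and $L\in\{2p,6p\}$.

\subsection{A conjugate with a wide gap}

Let $k\equiv p-2\pmod{2p}$ be a unit. Then
\[
\|k/p\|=2/p;\qquad\|k/r\|=1/2-1/p>1/6 .
\]
So $k\psi$ is high. No $\psi_i$ equals $\pm1/p$ or $\pm1/r$, so the inequalities in
the Interlacing Lemma are strict. At $k\psi$ we therefore have
\begin{equation}\label{gap}
u_1<u_2<2/p;\qquad u_3>1/2-1/p .
\end{equation}

\subsubsection{The case $L=2p$}

Here $u_3=1/2-1/(2p)$, and $2pu_1$ and $2pu_2$ lie in $\{1,2,3\}$. The coordinates of
$k\psi$ add up to $1/2$, which forces $u_2-u_1=1/(2p)$. So one of $u_1,u_2$ equals
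$1/p$. But
\[
k\Bigl(\frac12-\frac1{2p}\Bigr)\equiv\frac1p\pmod1 .
\]
Hence some $\psi_i$ equals $1/2-1/(2p)$. This contradicts $\psi_3<1/2-2/p$.

\subsubsection{The case $L=6p$}

Now two invertible classes $k,k'$ mod $L$ are congruent to $p-2$ mod $2p$, and both
satisfy Equation \ref{gap}. We have $k'-k\equiv\pm L/3$. So each coordinate which
moves along the $3$--string changes by $\pm1/3$ from $k\psi$ to $k'\psi$.

Suppose that exactly two coordinates move. Then $p>18$. At least one moving coordinate
has norm less than $2/p$ at $k\psi$. At $k'\psi$ its norm lies in
\[
\Bigl(\frac13-\frac2p,\ \frac13+\frac2p\Bigr)\subset\Bigl(\frac2p,\ \frac12-\frac1p\Bigr).
\]
This contradicts Equation \ref{gap}.

Suppose that all three move. Some coordinate has norm less than $2/p$ at both $k\psi$
and $k'\psi$. Hence $4/p>1/3$. Since $p$ is odd and prime to $3$, it is $7$ or $11$.

Write $\psi_i=1/6+\phi_i$. By the String Lemma the hole is $\psi+(1,1,1)/3$, so
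$2p\phi_i\in\Z$. Both points of the string are low, so $|\phi_i|<1/6-1/p$. Also, the
$\phi_i$ are distinct. For $p=7$ this is impossible. For $p=11$ it forces
$\phi=(-1,0,1)/22$, that is, $\psi=(8,11,14)/66$. Taking $k=31$ we get
\[
k\psi=(-16,\,11,\,-28)/66 .
\]
Here $u_2=16/66>2/11$, which contradicts Equation \ref{gap}. This completes the proof.

\section{Technical Lemma III}\label{sec7}

\subsection{Reduction to the model}

In the high case put $m=r$, $i=2$, $n=n_3$ and $R=s_1s_2$. In the low case put $m=p$,
$i=1$, $n=n_1$ and $R=s_2s_3$. Then $\psi_i=1/m$, and the Line Lemma gives
$h_i(n)=0$. That is, $\langle n,e_i\rangle=0$, so $s_n$ fixes $e_i$.

Since $g$ is $Rs_n$ or $s_nR$, the vector $e_i$ is an eigenvector of $R$ with
eigenvalue $e^{2\pi i/m}$. We are therefore in the model of subsection \ref{model},
with $e_i$ a multiple of $e_+$. The condition $\alpha\neq0$ holds because the $n_j$
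are independent. The other two angles of the triangle have a common value $\pi/m'$,
and $m'\neq m$ because $p<r$. Equations \ref{Y1} and \ref{Y2} give
\begin{equation}\label{last}
Y=1+2\cos\frac{2\pi}{m'}=\frac{\cos\pi\gamma}{\sin(\pi/m)};\qquad1<Y<3 .
\end{equation}
Here $\gamma$ is rational, being the difference of two of the $\psi$'s.

\subsection{The case $m\leq9$}

This is the low case, so $m\geq7$ and $m'=r\geq10$. Hence $Y>2.618$. For $m=7,8$ we
get $Y\sin(\pi/m)>1$, which is impossible. So $m=9$.

Suppose that $9\nmid m'$. Some unit is congruent to $1$ mod $m'$ and to $4$ mod $9$.
Applying it to the square of Equation \ref{last}, we get $Y^2\sin^2(4\pi/9)\leq1$.
This is false, so $9\mid m'$. If $m'\geq27$ then $Y\sin(\pi/9)>1$. Hence $m'=18$ and
$\gamma=1/18$. This is the third row of the table.

\subsection{The case $m\geq10$}

The stabilizer of a complex line acts on that line with compact kernel. So $s_n$ and
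$R$ generate a discrete group of isometries of the line $e_+^\perp$. By Theorem
\ref{knapp}, either $\gamma=1/\nu$ for an integer $\nu\geq3$, or $m$ is odd and
$\gamma=2/m$.

Write $\sin(\pi/m)=\cos\pi\gamma'$, with $\gamma'=1/2-1/m$. Let $b$ and $b'$ be the
denominators of $\gamma$ and $\gamma'$ in lowest terms.

\begin{lemma}
The same power of $2$ divides $b$ and $b'$.
\end{lemma}

\begin{proof}
Suppose not, and let $M=\operatorname{lcm}(b,b')$. Then $M$ is even, so $1+M$ is prime
to $2M$. The corresponding automorphism changes the sign of one of $\cos\pi\gamma$,
$\cos\pi\gamma'$ and fixes the other. So $-Y$ is a Galois conjugate of $Y$. But
$-Y<-1$, whereas every conjugate of $1+2\cos(2\pi/m')$ is at least $-1$.
\end{proof}

If $m$ is odd then $b'=2m$. So $\gamma=1/\nu$ with $\nu\geq6$, and
$Y\geq\cos(\pi/6)/\sin(\pi/11)>3$. This is impossible.

So $m$ is even and $\gamma=1/\nu$. If $m\equiv2\pmod4$ then $b'$ is odd, so $\nu$ is
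odd. If $4\mid m$ then $b'=m$, so $4\mid\nu$. The number $Y$ increases with both $m$
and $\nu$, and the bound $Y<3$ leaves six pairs.
\[
\begin{array}{c|cccccc}
(m,\nu)&(10,3)&(14,3)&(18,3)&(10,5)&(12,4)&(10,7)\\ \hline
m'&5&7&18&10&12&\text{none}
\end{array}
\]
The first five values of $m'$ come from the identities in Section \ref{sec4}. For the
last pair $Y=2.915\ldots$, while $m'=21$ and $m'=22$ give $2.911\ldots$ and
$2.918\ldots$ respectively. Since $m'\neq m$, only the first two pairs survive. They
are the first two rows of the table in Theorem \ref{main}. This completes the proof.

\medskip\noindent
{\bf Remark}\quad Discreteness is really needed in this last step. Equation \ref{last}
also has the solution $(m,m',\gamma)=(10,30,2/15)$. It gives a $(10,30,30)$ group with
$\psi=(3,4,8)/30$, in which $W_B$ has finite order. Knapp's theorem shows that this
group is not discrete.

\end{document}
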